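\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
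\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Sharp Growth Thresholds for Strong Diamagnetism\\ under Piecewise Constant Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann magnetic Laplacian in a smooth planar domain, with field $b$ in an inner region and field $\sigma(b)$ in the surrounding one, and ask whether its lowest eigenvalue is eventually increasing in $b$. For non-decreasing $\sigma$, with no regularity assumed, we give a criterion that is sharp up to a constant factor. It compares the growth of $\sigma$ with the amplitude of the Aharonov--Bohm oscillations in the outer region.

We bound this amplitude from above and below for every smooth domain. It follows that, for non-circular domains, oscillations give way to monotonicity at the scale $\sigma\asymp(\log b)^4$. The critical constant is explicit when the points of maximal curvature form a connected set, up to rotational symmetry.

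We also classify all power laws $\sigma=ab^\varrho$, of either sign and including every borderline case. These results extend and complete those of Giacomelli, Kachmar and Sundqvist.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether the ground state energy of a magnetic Laplacian increases with the field is the linear counterpart of a question in superconductivity: does a sample enter the normal state once, or repeatedly, as in the Little--Parks experiment? For a strong uniform field in a smooth simply connected domain the energy increases~\cite{FH,FH-b}. In the disk it does so at every field strength~\cite{LS}. Non-uniform fields can produce oscillations that never stop~\cite{FS,KS}.

Giacomelli, Kachmar and Sundqvist~\cite{GKS} studied this question in a domain $U$ made of an inner part $V$ and an outer part $W$, for the field
\begin{equation}\label{eq:field}
B=b\,\mathbf 1_V+\sigma(b)\,\mathbf 1_W .
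\end{equation}
As they do, we call the lowest Neumann eigenvalue $\lambda_1(b)$ \emph{strongly diamagnetic} if it is increasing on some half-line $(b_0,\infty)$, and \emph{strongly non-diamagnetic} if it is monotone on no such half-line. Their Theorems~3.1--3.4 treat constant $\sigma$, the powers $\sigma=b^\varrho$, and $\sigma=ab$ for $a>-1$, except for two borderline cases. They expect monotonicity for $a<-1$ \cite[Remark~6.7]{GKS}, and do not decide it for $\sigma=-b^\varrho$, $\varrho>1$. For a non-circular domain, their results place the transition from oscillation to monotonicity somewhere between constants and positive powers.

We obtain the following.
\begin{itemize}
\item[(i)] \emph{General outer fields.} Let $w(\sigma)$ be the amplitude of the flux oscillations of the lowest eigenvalue in $W$. For non-decreasing $\sigma$, the behavior of $\lambda_1$ is decided by comparing $\sigma'$ with $w(\sigma)$ (Theorem~\ref{thm:general}).
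\item[(ii)] \emph{The logarithmic regime.} If $U$ is not a disk, $\log(1/w(\sigma))$ is of exact order $\sigma^{1/4}$ (Theorem~\ref{thm:amplitude}). The transition therefore occurs at $\sigma\asymp(\log b)^4$ (Corollary~\ref{cor:log}). In particular, $1\ll\sigma\ll b$ does not by itself imply strong diamagnetism for such $U$.
\item[(iii)] \emph{Power laws.} One inequality classifies all fields $\sigma=ab^\varrho$ with $a\ne0$ and $\varrho>0$ (Theorem~\ref{thm:power}).
\end{itemize}

The tangential Agmon distance behind (ii) is that of Bonnaillie-No\"el, H\'erau and Raymond~\cite{BHR}, who proved a tunneling formula for two symmetric non-degenerate curvature maxima; see also~\cite{HKS}. Our estimates are only logarithmic, but they need neither symmetry nor non-degeneracy. The lower bound uses no WKB construction. We complexify the flux, as Thomas~\cite{T} did with the quasimomentum, and show that exactly two Floquet multipliers matter. We also use the subharmonicity underlying the Thouless formula~\cite{CS}, Bloch's variational bound on persistent currents~\cite{Bo,V}, and the method of~\cite{FH} for passing from eigenvalue asymptotics to derivatives.

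Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:main} states the results. We estimate $w$ in Section~\ref{sec:amp}, treat non-decreasing fields in Section~\ref{sec:general}, and power laws in Section~\ref{sec:power}. Appendix~\ref{app} contains what we need about the model operators.

\section{The setup}\label{sec:setup}

Let $U,V\subset\R^2$ be smooth, bounded and simply connected, with $\overline V\subset U$, and let $W=U\setminus\overline V$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$, and $\nabla^\perp=(-\partial_2,\partial_1)$. For $X=V,W$, let $\Fb_X=\nabla^\perp\phi_X$, where $\Delta\phi_X=\mathbf 1_X$ in $U$ and $\phi_X|_{\partial U}=0$. We regard $b$ and $\sigma$ as independent parameters and set
\[
\Ab=b\Fb_V+\sigma\Fb_W,\qquad D=-\ii\nabla-\Ab,\qquad
\Phi=\frac{b|V|+\sigma|W|}{2\pi},\qquad T=\frac{2\pi}{|V|}.
\]
Let $\lambda(b,\sigma)$ and $\lambda^D(b,\sigma)$ be the lowest Neumann and Dirichlet eigenvalues of $D^2$ in $U$, so that $\lambda_1(b)=\lambda(b,\sigma(b))$. Let $E(\sigma,\Phi)$ be the lowest eigenvalue in $W$, with the Dirichlet condition on $\partial V$ and the Neumann condition on $\partial U$. It is $1$-periodic in $\Phi$ by gauge invariance, and $E(-\sigma,-\Phi)=E(\sigma,\Phi)$. The \emph{flux amplitude} is
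\[
w(\sigma)=\max_\Phi E(\sigma,\Phi)-\min_\Phi E(\sigma,\Phi).
\]
Extension by zero, and a truncated Gaussian in $V$, give
\begin{equation}\label{eq:upper}
\lambda(b,\sigma)\le E(\sigma,\Phi),\qquad \lambda(b,\sigma)\le b+o(1)\quad\text{as $b\to+\infty$, uniformly in $\sigma$}.
\end{equation}
The operator $Z=D_1+\ii D_2$ satisfies $Z^*Z=D^2-B$ and $ZZ^*=D^2+B$. Thus
\begin{equation}\label{eq:pauli}
\|Df\|^2=\|Zf\|^2+\int B|f|^2=\|Z^*f\|^2-\int B|f|^2,\qquad f\in H^1_0(U).
\end{equation}

Let $u$ be any normalized ground state for $\lambda=\lambda(b,\sigma)$. It belongs to $H^2(U)\cap C^1(\overline U)$. Its current $j=\re(\bar uDu)$ is divergence free and tangent to $\partial U$. Hence there is a unique function $m$, the \emph{magnetization}, with $2j=\nabla^\perp m$ and $m|_{\partial U}=0$. Put $v=Zu$. Integration by parts and $\bar uDu=j-\frac\ii2\nabla|u|^2$ give
\begin{equation}\label{eq:m}
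-2\int_U\Fb\cdot j=\int_Um\curl\Fb\quad(\Fb\in H^1),\qquad
\bigl|\nabla(m-|u|^2)\bigr|=2|u||v|.
\end{equation}
Moreover $Z^*v=(\lambda-B)u$ in $U$, and $D^2v=(\lambda-2B)v$ in $V$ and in $W$. For complex Lipschitz $\chi$,
\begin{equation}\label{eq:ims}
\|D(\chi u)\|^2=\lambda\|\chi u\|^2+\|u\nabla\chi\|^2+2\int_Uj\cdot\im(\bar\chi\nabla\chi).
\end{equation}
Using $u$ as a trial state, we find
\begin{equation}\label{eq:FH}
\lambda(b+\beta,\sigma+\alpha)\le\lambda(b,\sigma)+\beta\int_Vm+\alpha\int_Wm+C_0(\alpha^2+\beta^2),
\end{equation}
with $C_0=C_0(U,V)$. The function $\sqrt\lambda$ is globally Lipschitz in $(b,\sigma)$. So along any Lipschitz curve of parameters, almost everywhere,
\begin{equation}\label{eq:der}
\dot\lambda=\dot b\int_Vm+\dot\sigma\int_Wm .
\end{equation}

Let $X$ be $V$ or $W$, and $t=\dist(\cdot,\partial X)$. Integration along normals gives a compact set $K\subset X$ such that
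\begin{equation}\label{eq:poincare}
\int_X|g|\le C\int_Xt|\nabla g|+C\sup_K|g|,\qquad g\in C^1(\overline X).
\end{equation}
In the next two lemmas, $\beta\ge1$ is the value of $|B|$ on $X$.

\begin{lemma}\label{lem:decay}
Let $f\in H^1(X)$ solve $D^2f=zf$ in $X$, with $-2\beta\le z\le(1-\delta)\beta$ for a fixed $\delta>0$. Then
\[
(\beta-z)\|tf\|_X^2\le\|f\|_X^2,\qquad \|tDf\|_X\le C\|f\|_X .
\]
On each compact subset of $X$, the function $f$ and its covariant derivatives of any fixed order are uniformly $O(\ee^{-c\sqrt\beta})\|f\|_X$.
\end{lemma}

\begin{proof}
For real Lipschitz $\chi$ vanishing on $\partial X$, \eqref{eq:pauli} gives
\begin{equation}\label{eq:agmon}
\beta\|\chi f\|_X^2\le\|D(\chi f)\|_X^2=z\|\chi f\|_X^2+\|f\nabla\chi\|_X^2 .
\end{equation}
Take $\chi=t$ for the two inequalities. For the decay, take $\chi=\ee^{c\sqrt\beta t}-1$ with $c$ small, and apply interior elliptic estimates on disks of radius $\beta^{-1/2}$.
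\end{proof}

\begin{lemma}\label{lem:contrast}
Let $f\in H^1(U)$, $\|f\|=1$ and $\|Df\|^2\le A$, where $A\ge1$. As $\beta/A\to\infty$, there is a Lipschitz function $0\le\chi\le1$, vanishing on $\overline X$, with $\|\chi f\|\to1$ and $\|f\nabla\chi\|^2=o(A)$.
\end{lemma}

\begin{proof}
The lowest Neumann eigenvalue in $X$ is at least $c\beta$ for large $\beta$ \cite[Chapter~8]{FH-b}, so
\begin{equation}\label{eq:neumann}
c\beta\|f\|_X^2\le\|Df\|_X^2 .
\end{equation}
Let $d=\dist(\cdot,X)+\beta^{-1/2}$. Hardy's inequality along the normals to $\partial V$ and the diamagnetic inequality yield
\[
\|f/d\|^2\le C\bigl(\|\nabla|f|\|^2+\beta\|f\|_X^2+1\bigr)\le CA.
\]
Set $R=(\beta/A)^{1/4}$ and $\chi=\min\{1,\log(d\sqrt\beta)/\log R\}$. Then $\|f\nabla\chi\|^2\le CA/\log^2R$, and the mass of $f$ in $\{\chi<1\}$ is at most $CAR^2/\beta\to0$.
\end{proof}

\section{Main results}\label{sec:main}

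We use the constants $\Theta_0\approx0.590$, $\xi_0=\sqrt{\Theta_0}$ and $N=\varphi_0(0)^2\approx0.762$ of the de Gennes model (Appendix~\ref{app:dG}).

\subsection{General outer fields}

In the first theorem $\sigma$ may have jumps, and $\sigma'$ is its almost everywhere derivative.

\begin{theorem}\label{thm:general}
There is a constant $C=C(U,V)$ such that the following holds for every non-decreasing function $\sigma$.
\begin{enumerate}
\item If $\sigma$ is bounded, then $\lambda_1$ is strongly non-diamagnetic.
\item Suppose that $\sigma$ is unbounded and that, for some $a_0>\Theta_0^{-1}$,
\[
\sigma'(b)\ge C\,w(\sigma(b))
\]
at almost every large $b$ with $\sigma(b)\le a_0b$. Then $\lambda_1$ is strongly diamagnetic.
\item Suppose that $\sigma$ is unbounded and that
\[
\sigma(b+2T)-\sigma(b)\le C^{-1}w(\sigma(b))
\]
for a sequence $b\to\infty$ with $\sigma(b)\le\Theta_0^{-1}b$. Then $\lambda_1$ is strongly non-diamagnetic.
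\end{enumerate}
\end{theorem}

The hypothesis in (2) is empty when $\liminf\sigma(b)/b>\Theta_0^{-1}$. Every such non-decreasing field is therefore strongly diamagnetic.

\subsection{The logarithmic regime}

Let $L=|\partial U|$, and let $\kappa(s)$ be the curvature of $\partial U$ as a function of arc length. Put
\[
\nu(s)=\Bigl(\frac{\kappa_{\max}-\kappa(s)}{3\xi_0}\Bigr)^{1/2}.
\]
If $U$ is not a disk, $\kappa$ has a least period $\ell=L/n$, with $n$ a positive integer, and we define
\[
S=\int_0^\ell\nu\dd s,\qquad S_*=\max\Bigl\{\int_J\nu\dd s:\ J\text{ is a component of }\{\nu>0\}\Bigr\}.
\]
Then $0<S_*\le S$. Equality holds if $\{\kappa=\kappa_{\max}\}$ is connected in $\R/\ell\Z$. This includes ellipses, and all domains with a single point of maximal curvature.

\begin{theorem}\label{thm:amplitude}
We have $w(\sigma)>0$ for all $\sigma\in\R$. As $\sigma\to+\infty$:
\begin{enumerate}
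\item if $U$ is a disk of radius $R$, then $w(\sigma)\to\xi_0N/(4R^2)$;
\item if $U$ is not a disk, then $\ee^{-(S+o(1))\sigma^{1/4}}\le w(\sigma)\le\ee^{-(S_*-o(1))\sigma^{1/4}}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:log}
Suppose that $U$ is not a disk. There is a number $S_c\in[S_*,S]$, depending only on $U$, such that for $\sigma(b)=a(\log b)^\alpha$, with $a,\alpha>0$, the eigenvalue $\lambda_1$ is
\begin{enumerate}
\item strongly diamagnetic if $\alpha>4$, or if $\alpha=4$ and $a>S_c^{-4}$;
\item strongly non-diamagnetic if $\alpha<4$, or if $\alpha=4$ and $a<S_c^{-4}$.
\end{enumerate}
Moreover, $\lambda_1$ is strongly non-diamagnetic for every non-decreasing $\sigma$ such that $\liminf\sigma(b)/(\log b)^4<S^{-4}$. If $U$ is a disk, $\liminf\sigma(b)/b=0$ suffices for this.
\end{corollary}

We do not decide the case $\alpha=4$, $a=S_c^{-4}$, and we have no geometric formula for $S_c$ when $S_*<S$.

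\subsection{Power laws}

Let $\overline B=2\pi\Phi/|U|$ be the mean value of the field~\eqref{eq:field}.

\begin{theorem}\label{thm:power}
Let $\sigma(b)=ab^\varrho$, with $a,\varrho\in\R$. If $a=0$ or $\varrho\le0$, then $\lambda_1$ is strongly non-diamagnetic. If $a\ne0$ and $\varrho>0$, then $\lambda_1$ is strongly non-diamagnetic when
\begin{equation}\label{eq:criterion}
U\text{ is a disk}\quad\text{and}\quad\lim_{b\to\infty}\Bigl|\frac{\overline B}{\sigma(b)}\Bigr|\ge\frac{2\xi_0}{N}\approx2.016,
\end{equation}
and strongly diamagnetic in all other cases.
\end{theorem}

\begin{remark}
The cases not covered in~\cite{GKS} are $\varrho=1$ with $a\le-1$ or $a=\Theta_0^{-1}$, equality in~\eqref{eq:criterion}, and $\varrho>1$ with $a<0$. For $-1<a<0$, \eqref{eq:criterion} shows that both sides of the inequalities in \cite[Theorem~3.3(1)]{GKS} must be taken in absolute value. A threshold of this type was first found for radial fields in~\cite{FS}. At equality, the eigenvalue $\lambda_1$ is shown to drop by amounts of order $1/b$, which three-term asymptotics do not detect.
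\end{remark}

\section{The flux amplitude}\label{sec:amp}

\subsection{Introduction}

Here we prove Theorem~\ref{thm:amplitude}, together with the following statement, which is what the later sections use.

\begin{proposition}\label{prop:model}
For large $\sigma$ there is a function $\widetilde E(\sigma,\Phi)$, depending only on $U$, such that, uniformly in $\Phi$,
\begin{equation}\label{eq:Easym}
E=\widetilde E+O(\ee^{-c\sigma^{3/8}}),\qquad
E=\Theta_0\sigma-\tfrac13N\kappa_{\max}\sqrt\sigma+o(\sqrt\sigma).
\end{equation}
The Lipschitz constant $\Lambda(\sigma)$ of $\widetilde E(\sigma,\cdot)$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(\sigma)\le Cw(\sigma),\qquad \frac{|U|}{2\pi}\Lambda(\sigma)\le\frac12+o(1).
\end{equation}
\end{proposition}

The two-term expansion in~\eqref{eq:Easym} is classical \cite[Theorem~8.3.2]{FH-b}. We recover it along the way, with the required uniformity.

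\subsection{Positivity for a fixed field}

The strict flux dependence in~\cite{HHOO}, which is used in~\cite{GKS}, concerns a vanishing field. For general $\sigma$ we adapt the proof of absolute continuity for periodic magnetic operators~\cite{T,BS,SS}.

\begin{lemma}\label{lem:positive}
For every $\sigma\in\R$, $w(\sigma)>0$.
\end{lemma}

\begin{proof}
Map $W$ conformally onto $(0,l)\times(\R/2\pi\Z)$, and let $\rho\dd x$ be the area element. Solve $\Delta\phi=\sigma\rho$ with zero boundary values. After a change of gauge, the eigenvalue equation is
\begin{equation}\label{eq:thomas}
\ee^{\phi}Q_-\ee^{-2\phi}Q_+\ee^{\phi}f=(E\rho-\Delta\phi)f,\qquad Q_\pm=-\ii\partial_1\pm\ii(-\ii\partial_2-k),
\end{equation}
where $k$ differs from $\Phi$ by a constant. If $E$ does not depend on $\Phi$, the analytic Fredholm theorem gives a solution $f\ne0$ for every complex $k$.

Reflect $\phi$ oddly and $\rho$ evenly at both ends. Reflect $f$ oddly at the Dirichlet end and evenly at the Neumann end. Then~\eqref{eq:thomas} holds on $(\R/4l\Z)\times(\R/2\pi\Z)$, with $\phi\in C^{1,1}$ and $f\in H^2$.

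For $k=\frac12+\ii\tau$, the symbols of $Q_\pm$ at frequency $\eta$ have modulus at least $\max\{\frac12,|\eta_1\pm\tau|\}$. Hence $\|Q_+^{-1}gQ_-^{-1}\|\to0$ as $\tau\to\infty$ for every trigonometric polynomial $g$. By uniform approximation this also holds for $g=\ee^{2\phi}$. For large $\tau$, \eqref{eq:thomas} then forces $f=0$, a contradiction.
\end{proof}

\subsection{The boundary model}\label{sec:model}

Let $h=\sigma^{-1/2}$ be small. Near $\partial U$ we use the coordinates $(s,y)$, where $y=t-\kappa(s)t^2/2$ and $t=\dist(\cdot,\partial U)$. The area element is $\dd s\dd y$, so we may take $(2\pi\Phi/L-\sigma y)\dd s$ as the potential. Then
\begin{equation}\label{eq:coords}
|Df|^2=(1-2\kappa y)|D_yf|^2+(1-2\kappa y)^{-1}\bigl|D_sf-\tfrac12\kappa't^2D_yf\bigr|^2 .
\end{equation}
Put $y=h\tau$, $k=2\pi\Phi/L-\xi_0/h$, and
\[
p=h(-\ii\partial_s-k),\qquad Y_k=\tau-\xi_0+p,\qquad \mathcal D_k=(-\ii\partial_\tau,Y_k).
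\]
After division by $\sigma$, the form becomes
\[
q_k(f,g)=\iint G\,\mathcal D_kf\cdot\overline{\mathcal D_{\bar k}g}\dd s\dd\tau,\qquad
G=\mathrm{Id}+2h\tau\kappa\diag(-1,1)+O(h^2\tau^2),
\]
with $G$ real and symmetric. We keep this $G$ for $\tau\le h^{-3/4}$ and set $G=\mathrm{Id}$ beyond. Thus $|G-\mathrm{Id}|\le C\min\{h\tau,h^{1/4}\}$.

Let $P(k)$ be the associated operator in $L^2(\T\times\R_+)$. Here $\T=\R/L\Z$, but we also allow $\T=\R/\ell\Z$, since $G$ is $\ell$-periodic. The family is holomorphic in $k\in\mathbb C$, with $P(k)^*=P(\bar k)$. It is $2\pi/|\T|$-periodic up to unitary equivalence.

For real $k$ write $Y=Y_k$ and $q^0(f,g)=\langle\mathcal D_kf,\mathcal D_kg\rangle$. In Fourier series, $q^0$ is the direct sum of the de Gennes operators $\mathfrak l(\xi_0-p)$. In particular $q^0\ge9/10$ on a subspace of finite codimension. For $|\im k|\le Ch^{-1/2}$ we have $\re q_k\ge(1-o(1))q^0$, with $q^0$ taken at $\re k$. Hence $P(k)-z$ is then Fredholm of index zero for $\re z\le3/4$.

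Let $e(k)$ be the bottom of the spectrum for real $k$ and $\T=\R/L\Z$, and define $\widetilde E=\sigma e(k)$. We work with the norm
\[
\|f\|_*^2=q^0(f,f)-\Theta_0\|f\|^2+h\|f\|^2 .
\]
A form is called $O_*(\varepsilon)$ if it is bounded by $C\varepsilon\|f\|_*\|g\|_*$. All estimates below are uniform in real $k$.

For a real continuous function $\omega(s)$, let $q^\omega_k$ be obtained from $q_k$ by replacing $Yf$ with $(Y+\ii\sqrt h\omega)f$ and $Yg$ with $(Y-\ii\sqrt h\omega)g$. For real $\psi\in C^1(\T)$ and real $k,k'$,
\begin{equation}\label{eq:conj}
q_{k+\ii k'}\bigl(\ee^{-\psi/\sqrt h}f,\ee^{\psi/\sqrt h}g\bigr)=q_k^\omega(f,g),\qquad\omega=\psi'-\sqrt h\,k'.
\end{equation}
Let $c_2=\xi_0N$ and $z_0=\Theta_0-hN\kappa_{\max}/3$. For $0\le\vartheta\le1$, set
\[
r_\vartheta^\omega(f,g)=(q^0-\Theta_0)(f,g)+\ii\sqrt h\bigl(\langle\omega f,Yg\rangle+\langle Yf,\omega g\rangle\bigr)+h\langle(\vartheta c_2\nu^2-\omega^2)f,g\rangle .
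\]

\begin{lemma}\label{lem:approx}
For bounded $a(s)$,
\begin{equation}\label{eq:key}
|\langle af,Yg\rangle|\le Ch^{-1/2}\|a\|_\infty\|f\|_*\|g\|_* .
\end{equation}
Moreover, $q_k^\omega-z_0=r_1^\omega+O_*(h^{1/4})$.
\end{lemma}

\begin{proof}
Write $f=f_0(s)\varphi_0(\tau)+f^\perp$, where $f_0=\mathbf 1_{\{|p|\le1\}}\int f\varphi_0\dd\tau$. We claim that
\begin{equation}\label{eq:split}
\sqrt h\|f_0\|+\|pf_0\|+\|f^\perp\|+\|\mathcal D_kf^\perp\|\le C\|f\|_* .
\end{equation}
It suffices to check this in each Fourier mode. For $|p|>1$ it follows from $\mu(\xi_0-p)\ge\Theta_0+c$. For $|p|\le1$, decompose along the ground state of $\mathfrak l(\xi_0-p)$. Then use the spectral gap, the bound $\mu(\xi_0-p)\ge\Theta_0+cp^2$, and the fact that this ground state is $\varphi_0+O(p)$ in the form norm.

Since $\int(\tau-\xi_0)\varphi_0^2=0$, we have $\langle af_0\varphi_0,Y(g_0\varphi_0)\rangle=\langle af_0,pg_0\rangle$. The other terms of $\langle af,Yg\rangle$ contain $f^\perp$ or $Yg^\perp$. So~\eqref{eq:key} follows from~\eqref{eq:split}.

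Let $\Psi=(-\ii\varphi_0',(\tau-\xi_0)\varphi_0)$. By~\eqref{eq:split}, the vectors $(-\ii\partial_\tau f,(Y\pm\ii\sqrt h\omega)f)$ differ from $f_0\Psi$ by $O(\|f\|_*)$ in $L^2$. The contribution of $G-\mathrm{Id}$ to $q_k^\omega$ is therefore
\[
\iint f_0\bar g_0\,(G-\mathrm{Id})\Psi\cdot\overline\Psi+O_*(h^{1/4})=-\tfrac13hN\langle\kappa f,g\rangle+O_*(h^{1/4}),
\]
by~\eqref{eq:mu1} at $\xi_0$. It remains to note that $N(\kappa_{\max}-\kappa)/3=c_2\nu^2$.
\end{proof}

With $\omega=0$, the lemma gives $e(k)\ge z_0-Ch^{5/4}$. Trial states $\ee^{\ii ks}a(s)\varphi_0(\tau)$, with $a$ supported in a short arc around a maximum of $\kappa$, then show that
\begin{equation}\label{eq:e}
e(k)=z_0+o(h).
\end{equation}
On functions vanishing at $\tau=0$ we have $q_k\ge1-o(1)$. By Agmon's argument, as in~\eqref{eq:agmon}, the ground states of $P(k)$ decay like $\ee^{-c\tau}$ in $L^2$. Cutting them off before $\tau=h^{-3/4}=\sigma^{3/8}$ gives $E\le\widetilde E+O(\ee^{-c\sigma^{3/8}})$. The same argument for the ground states in $W$ gives the reverse inequality. This proves~\eqref{eq:Easym}.

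The function $e(k)-(1+Ch^{1/4})h^2k^2$ is concave, being an infimum of concave functions. If $F$ is $1$-periodic and $F(\Phi)-A\Phi^2$ is concave, then $F$ is $A$-Lipschitz, as one sees by comparing $F(\Phi\pm1)$ with $F(\Phi)$. Hence $\Lambda\le(2\pi/L)^2+o(1)$. The isoperimetric inequality gives the second bound in~\eqref{eq:Lambda}.

The next estimate is the source of both bounds on $w$.

\begin{lemma}\label{lem:elliptic}
Let $\chi\in C^\infty(\T;\R)$, and suppose that $|\omega^2-\vartheta\nu^2|\ge\delta>0$ on $\supp\chi$. For small $h$, uniformly in $k$ and $\vartheta$,
\[
\|\chi f\|_*\le C\sup_{\|g\|_*=1}|r_\vartheta^\omega(f,g)|+C\sqrt h\,\|f\|_* .
\]
\end{lemma}

\begin{proof}
Suppose first that $\omega$ and $\nu$ are constants in a bounded set, with $|\omega^2-\vartheta\nu^2|\ge\delta$. We show that $r=r_\vartheta^\omega$ has an inverse that is uniformly bounded from the dual norm of $\|\cdot\|_*$ to $\|\cdot\|_*$. On modes with $|p|\ge M\sqrt h$, $M$ large, we have $\re r(f,f)\ge\frac12\|f\|_*^2$. On each remaining mode, $r$ is the form of
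\[
\mathfrak l(\xi_0-p-\ii\sqrt h\omega)-\Theta_0+h\vartheta c_2\nu^2 .
\]
By analytic perturbation theory, this operator has one simple eigenvalue near zero,
\begin{equation}\label{eq:symbol}
c_2\bigl((p+\ii\sqrt h\omega)^2+h\vartheta\nu^2\bigr)+O(h^{3/2}),
\end{equation}
and its reduced inverse is uniformly bounded in the form norms. Factorizing the bracket shows that its modulus is at least $h|\omega^2-\vartheta\nu^2|$. The right and left eigenvectors are $\varphi_0+O(\sqrt h)$, so their $*$-norms are $O(\sqrt h)$. The rank-one part of the inverse is thus bounded as well.

In general, split $\chi$ into finitely many pieces with short supports, and consider one of them. Freeze $\omega$ and $\nu$ at a point of its support. By~\eqref{eq:key}, this changes $r(\chi f,g)$ by at most $\varepsilon\|\chi f\|_*\|g\|_*$, where $\varepsilon$ is small with the length of the support. Hence
\[
\|\chi f\|_*\le C\sup_{\|g\|_*=1}|r(\chi f,g)|.
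\]
Since $[Y,\chi]=-\ii h\chi'$, \eqref{eq:key} gives $r(\chi f,g)-r(f,\chi g)=O_*(\sqrt h)$. Finally, $\|\chi g\|_*\le C\|g\|_*$. Indeed, we may assume $|\chi|\le\frac12$ and apply the IMS formula to $\chi$ and $(1-\chi^2)^{1/2}$.
\end{proof}

\subsection{Non-circular domains}

Let $e_0=\min e$, and let $\varpi=h^{-2}(\max e-e_0)$ be the oscillation of $\widetilde E(\sigma,\cdot)$.

\begin{proposition}\label{prop:band}
If $U$ is not a disk, then
\[
\ee^{-(S+o(1))/\sqrt h}\le\varpi\le\ee^{-(S_*-o(1))/\sqrt h},\qquad\Lambda\le C\varpi .
\]
\end{proposition}

\begin{proof}
Fix a small $\delta>0$.

\step{Step 1 (Upper bound).}
Take $\T=\R/L\Z$ and a component $J$ realizing $S_*$. Choose $\psi\in C_c^1(J)$ with $|\psi'|<\nu$ on $J$ and $\psi\ge S_*/2-\delta$ on some arc $J_0$. Choose $\chi\in C_c^\infty(J)$ equal to $1$ on $\supp\psi$.

Let $f$ be a normalized ground state of $P(k)$, and $f_\psi=\ee^{\psi/\sqrt h}f$. By~\eqref{eq:conj}, \eqref{eq:e} and Lemma~\ref{lem:approx}, $|r_1^{\psi'}(f_\psi,g)|\le o(1)\|f_\psi\|_*\|g\|_*$. Lemma~\ref{lem:elliptic} yields $\|\chi f_\psi\|_*\le o(1)\|f_\psi\|_*$. Since $(1-\chi)f_\psi=(1-\chi)f$, we get $\|f_\psi\|_*\le C$. Thus
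\[
\iint_{J_0\times\R_+}\bigl(|f|^2+|\mathcal D_kf|^2\bigr)\le Ch^{-1}\ee^{-(S_*-2\delta)/\sqrt h}.
\]
A change of $k$ is gauge equivalent to a change of potential supported over $J_0$. By the Feynman--Hellmann formula, $|e'(k)|$ obeys the same bound almost everywhere. The upper bound on $\varpi$ follows.

\step{Step 2 (Two Floquet multipliers).}
From now on $\T=\R/\ell\Z$. Let $M=(S+\ell\delta)/\sqrt h$. For complex $|z|<1$, consider the Fredholm families
\[
k\longmapsto\vartheta\bigl(P(k)-e_0-h^2z\bigr)+(1-\vartheta)\bigl(P^0(k)-\Theta_0\bigr),\qquad0\le\vartheta\le1,
\]
where $P^0$ is the operator with $G=\mathrm{Id}$. If $\ell|\im k|=M$, we can choose a periodic $\psi$ in~\eqref{eq:conj} for which $\omega=\pm(\nu+\delta)$. The conjugated form is $r_\vartheta^\omega+O_*(o(1))$. By Lemma~\ref{lem:elliptic} with $\chi=1$, the operator is injective, hence invertible.

The operator Rouch\'e theorem~\cite{GS} says that the number of points where a holomorphic Fredholm family is not invertible, counted with algebraic multiplicity, is unchanged by deformations that stay invertible on the boundary. We apply it on the cylinder $\{\ell|\im k|<M\}$ modulo $2\pi/\ell$. For $\vartheta=0$, the Fourier analysis in Lemma~\ref{lem:elliptic} shows that the only such point is $k=0$. It comes from the double zero of $\mu-\Theta_0$ at $\xi_0$, and has multiplicity two.

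So for $\vartheta=1$ there are exactly two points $k_1(z)$, $k_2(z)$. Put $\zeta_i=\ee^{\ii\ell k_i}$ and
\[
\mathcal P_z(\zeta)=(\zeta-\zeta_1(z))(\zeta-\zeta_2(z)).
\]
The coefficients of $\mathcal P_z$ are holomorphic in $z$, because the $k_i$ are locally the zeros of a holomorphic determinant.

On the slit disk $\Sigma=\{|z|<1\}\setminus[0,1)$, no root has modulus one, since $P(k)\ge e_0$ is self-adjoint for real $k$. For real $z$, the set of roots is invariant under $\zeta\mapsto1/\bar\zeta$. Hence one root lies inside and one outside the unit circle, first for $z<0$ and then on all of the connected set $\Sigma$. It follows that both coefficients of $\mathcal P_z$ are bounded by $2\ee^M$ for $|z|<1$.

\step{Step 3 (Lower bound).}
The operator on $\R/L\Z$ is the direct sum of the operators $P(k+2\pi i/L)$, $0\le i<n$, on $\R/\ell\Z$. One of these has an eigenvalue in $[e_0,e_0+h^2\varpi]$. Therefore the closed set
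\[
\Gamma=\{|\zeta|=1:\ \mathcal P_z(\zeta)=0\text{ for some }z\in[0,\varpi]\}
\]
has length at least $2\pi/n$. By Cauchy's estimate in $z$, $|\mathcal P_0|\le C\ee^M\varpi$ on $\Gamma$. But $\Gamma$ contains a point at distance at least $c_n>0$ from both roots of $\mathcal P_0$. Thus $\varpi\ge c\,\ee^{-M}$.

\step{Step 4 (Lipschitz bound).}
Let
\[
\gamma(z)=\frac1{2\pi}\int_0^{2\pi}\log|\mathcal P_z(\ee^{\ii\theta})|\dd\theta=\sum_{i=1,2}\log^+|\zeta_i(z)| .
\]
This function is subharmonic, takes values in $[0,M]$, and is harmonic on $\Sigma$. Its Riesz measure $\mathfrak n$ is the average of the zero counting measures of $z\mapsto\mathcal P_z(\ee^{\ii\theta})$. So $\mathfrak n$ is carried by $[0,1)$, and $\mathfrak n([0,\varpi])\ge1/n$. The Riesz decomposition reads
\[
\gamma(z)=H(z)-\int\log\Bigl|\frac{1-xz}{z-x}\Bigr|\dd\mathfrak n(x),
\]
with $H$ harmonic and $0\le H\le M$. Since $M\varpi\to0$ by Step~1,
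\[
\gamma(-\varpi)\ge\gamma(-\varpi)-\gamma(0)\ge\int\log\frac{x+\varpi}{x(1+x\varpi)}\dd\mathfrak n(x)-CM\varpi\ge\frac1{2n}.
\]
Here the integrand is non-negative, and at least $\log2-o(1)$ on $[0,\varpi]$.

Harnack's inequality in $\Sigma$ gives $\gamma(x\pm\ii\varpi)\ge c$ for $0\le x\le\varpi$. Applied once more, in the disks of radius $\varpi$ around these points, it gives
\begin{equation}\label{eq:hopf}
\gamma(z)\ge c\bigl(1-|z-x\mp\ii\varpi|/\varpi\bigr).
\end{equation}
The function $h^{-2}(e-e_0)$ is piecewise given by analytic eigenvalue branches $z(k)$, with values in $[0,\varpi]$. At a point where $z'(k)\ne0$, we have $z(k-\ii\eta)=z(k)-\ii\eta z'(k)+O(\eta^2)\in\Sigma$ for small $\eta>0$, and $\gamma(z(k-\ii\eta))=\ell\eta$. Letting $\eta\to0$ in~\eqref{eq:hopf}, we obtain $|z'(k)|\le C\varpi$.
\end{proof}

\subsection{The unit disk}\label{sec:disk}

Here $G=\diag(1-2h\tau,(1-2h\tau)^{-1})$ for $\tau\le h^{-3/4}$, and the variables separate. We have $e=\min_{n\in\Z}\mu(h,h(\Phi-n))$, where $\mu(h,\xi)$ is the lowest eigenvalue of the form $\int G_{11}|f'|^2+G_{22}(\tau-\xi)^2|f|^2$.

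The eigenvalues of this form are those of $\mathfrak l(\xi)$, up to factors $1+O(h^{1/4})$. So only $\xi$ near $\xi_0$ matters, and there the spectral gap is uniform. Expanding $G$ in powers of $h\tau$, the Rayleigh--Schr\"odinger quasimode gives, uniformly near $\xi_0$,
\[
\mu(h,\xi)=\tilde\mu(h,\xi)+O(h^5),\qquad\tilde\mu(h,\xi)=\mu(\xi)+\sum_{i=1}^4h^i\mu_i(\xi).
\]
The $\mu_i$ are smooth, and $\mu_1$ is given by~\eqref{eq:mu1}.

Let $\xi(h)=\xi_0+\xi_1h+O(h^2)$ be the minimum point of $\tilde\mu(h,\cdot)$, so that $\xi_1=-\mu_1'(\xi_0)/\mu''(\xi_0)$. Define $E_0$ and $F$ by $F(h,0)=0$ and
\[
\sigma\tilde\mu(h,\xi(h)+hx)=E_0(\sigma)+F(h,x).
\]
Then $F$ is smooth up to $h=0$, and
\begin{equation}\label{eq:diskcoef}
E_0'(\sigma)=\Theta_0-\tfrac16Nh+O(h^2),\qquad F(h,x)=(c_2+c_2'h)x^2+c_3hx^3+O(h^2).
\end{equation}
Here $c_3=\mu'''(\xi_0)/6$ and $c_2'=\frac12\bigl(\mu_1''(\xi_0)+\xi_1\mu'''(\xi_0)\bigr)$. With $x_n=\Phi-n-\xi(h)/h$, we obtain
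\begin{equation}\label{eq:disk}
\widetilde E=E_0(\sigma)+\min_{|x_n|\le1}F(h,x_n)+O(h^3)=E_0(\sigma)+c_2\dist(x_0,\Z)^2+O(h).
\end{equation}
Thus $\widetilde E(\sigma,\cdot)$ is within $O(h)$ of a $c_2$-Lipschitz function. Since $\widetilde E-C\Phi^2$ is concave, difference quotients of step $\pm\sqrt h$ give
\begin{equation}\label{eq:diskLambda}
\Lambda\le c_2+o(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:amplitude} and Proposition~\ref{prop:model}}

Positivity is Lemma~\ref{lem:positive}. By~\eqref{eq:Easym}, $w$ differs from the oscillation of $\widetilde E$ by $O(\ee^{-c\sigma^{3/8}})$. If $U$ is not a disk, Proposition~\ref{prop:band} then gives $w\sim\varpi$, the bounds on $w$, and $\Lambda\le Cw$. For a disk, use~\eqref{eq:disk}, \eqref{eq:diskLambda} and scaling. The remaining claims were proved in Section~\ref{sec:model}.\qed

\section{General outer fields}\label{sec:general}

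\subsection{Introduction}

By~\eqref{eq:der}, we need the integrals of $m$ over $V$ and $W$. We estimate them uniformly in the ratio $\sigma/b$. The errors are measured relative to the mass of $u$ in $W$, which may be exponentially small.

\begin{notation}
Fix a small $t_0>0$, and put $\Omega=\{\dist(\cdot,V)<t_0\}$, $I=\Omega\cap W$ and $O=U\setminus\overline\Omega$. We write $\Err$ for any quantity bounded by $C\ee^{-c|\sigma|^{3/8}}\|u\|_W^2$, and $\Lambda$ for $\Lambda(|\sigma|)$.
\end{notation}

For large $|\sigma|$ we have $\lambda\le E\le\Theta_0|\sigma|-1$. By Lemma~\ref{lem:decay}, $|u|^2$, $|Du|^2$ and $|\nabla m|$ are of size $\Err$ on compact subsets of $W$. On such sets $m=m_1+\Err$, where $m_1$ is the value of $m$ at a fixed point of $W$.

\subsection{The outer boundary}

\begin{proposition}\label{prop:outer}
As $|\sigma|\to\infty$, uniformly in $b$,
\begin{gather}
(E-\lambda)\|u\|_O^2\le\Err,\qquad 2\pi|m_1|\le\Lambda\|u\|_O^2+\Err,\label{eq:out1}\\
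\sgn(\sigma)\int_O(m-m_1)\ge\Theta_0\|u\|_O^2-o(1)\|u\|_W^2,\qquad\Bigl|\int_Wm\Bigr|\le C\|u\|_W^2 .\label{eq:out2}
\end{gather}
If, in addition,
\begin{equation}\label{eq:outerregime}
\lambda^D(b,\sigma)\ge E(\sigma,\Phi)+1,
\end{equation}
then $\|u\|_\Omega^2$, $\int_\Omega|m-m_1|$ and $E-\lambda$ are $O(\ee^{-c|\sigma|^{3/8}})$.
\end{proposition}

\begin{proof}
By complex conjugation we may take $\sigma>0$. Let $\chi$ be a smooth cutoff, equal to $1$ near $\overline O$ and to $0$ near $\overline V$. Let $\Fb$ be smooth on $\overline W$, with constant curl $\alpha$ and circulation $2\pi\phi$ along $\partial U$, and suppose $|\alpha|+|\Fb|\le C\sigma$. Use $\chi u$ as a trial state for the potential $\Ab+\Fb$. By~\eqref{eq:m} and~\eqref{eq:ims},
\begin{equation}\label{eq:trial}
\bigl(E(\sigma+\alpha,\Phi+\phi)-\lambda\bigr)\|u\|_O^2\le\alpha\int_O(m-m_1)+2\pi\phi\,m_1+\|\Fb\chi u\|^2+\Err .
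\end{equation}
The choice $\Fb=0$ gives the first bound in~\eqref{eq:out1}. For the next two bounds, use $\lambda\le E(\sigma,\Phi)$ on the left.

Take $\alpha=0$, $|\Fb|\le C|\phi|$ and $\phi=\pm\ee^{-c'\sigma^{3/8}}$, with $c'$ small. Proposition~\ref{prop:model} gives the bound on $m_1$.

Next take $\alpha=\eta\sigma$, with $\Fb$ equal to $\alpha$ times a fixed field vanishing on $\partial U$. Then $\phi=0$, and $\|\Fb\chi u\|^2\le C\eta^2\sigma\|u\|_W^2$ by Lemma~\ref{lem:decay}. Divide~\eqref{eq:trial} by $\alpha$ and use~\eqref{eq:Easym}. Letting $\sigma\to\infty$ and then $\eta\to0$ gives the first bound in~\eqref{eq:out2}. The second follows from~\eqref{eq:poincare} for $m-m_1$, the bound $\|tDu\|_W\le C\|u\|_W$, and~\eqref{eq:out1}.

Under~\eqref{eq:outerregime}, apply~\eqref{eq:ims} with $\chi\in C_c^\infty(U)$ equal to $1$ on $\Omega$. It gives $\|u\|_\Omega^2\le\Err$ and then $\|Du\|_\Omega^2\le\Err$. Hence $\int_\Omega|\nabla m|\le\Err$. The Poincar\'e inequality and~\eqref{eq:out1} finish the proof.
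\end{proof}

By~\eqref{eq:pauli}, $\lambda^D\ge\min\{b,\sigma\}$. So~\eqref{eq:outerregime} holds whenever $\sigma$ is large and $0<\sigma\le\Theta_0^{-1}b$, equality included.

\subsection{The interface for positive fields}

\begin{proposition}\label{prop:gradient}
There are $c,b_0>0$ such that, whenever $b\ge b_0$ and $\sigma\ge b_0$,
\[
\int_Wm\ge c\|u\|_W^2,\qquad\int_Vm\ge\tfrac12\|u\|_V^2-|V||m_1|-\Err .
\]
\end{proposition}

\begin{proof}
Let $\delta=\lambda-b$, so that $\delta\le o(1)$ by~\eqref{eq:upper}. Integrate $Z^*v=(\lambda-B)u$ against $\bar u$ over $\Omega$, and apply~\eqref{eq:pauli} to $v$ cut off just outside $\Omega$. This gives
\begin{align}
\|v\|_\Omega^2+(\sigma-\lambda)\|u\|_I^2&=\delta\|u\|_V^2+\Err,\label{eq:id1}\\
2b\|v\|_V^2+2\sigma\|v\|_I^2&\le(\sigma-\lambda)^2\|u\|_I^2+\delta^2\|u\|_V^2+\Err .\label{eq:id2}
\end{align}
If $\delta\le0$, then $\|v\|_\Omega^2\le\Err$. If $\delta>0$, inserting~\eqref{eq:id1} in~\eqref{eq:id2} gives
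\[
(2\sigma-\delta)\|v\|_I^2\le(\sigma-\lambda)(\sigma-b)\|u\|_I^2+\Err.
\]
In both cases $\|v\|_I^2\le\frac12(\sigma-\lambda)\|u\|_I^2+\Err$.

Let $t=\dist(\cdot,\partial V)$. Apply~\eqref{eq:agmon} to $v$ in $W$, with $z=\lambda-2\sigma$ and with $\chi=t$ cut off just outside $\Omega$. We get $(3\sigma-\lambda)\|tv\|_I^2\le\|v\|_I^2+\Err$, and hence
\[
\|tv\|_I^2\le\tfrac16\|u\|_I^2+\Err .
\]
The function $g=m-m_1-|u|^2$ is of size $\Err$ on $\partial\Omega$, and $|\nabla g|=2|u||v|$. Integrating along normals from $\partial\Omega$, we find for small $t_0$ that
\[
\int_I|g|\le2(1+Ct_0)\|u\|_I\|tv\|_I+\Err\le\tfrac56\|u\|_I^2+\Err,
\]
because $2/\sqrt6<5/6$. Thus $\int_I(m-m_1)\ge\frac16\|u\|_I^2-\Err$. Adding~\eqref{eq:out2}, and using~\eqref{eq:out1} and~\eqref{eq:Lambda} for the term $m_1|W|$, we obtain
\[
\int_Wm\ge\bigl(\Theta_0-\tfrac12\bigr)\|u\|_O^2+\tfrac16\|u\|_I^2-o(1)\|u\|_W^2 .
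\]
Since $\Theta_0>\frac12$, this is the first claim.

By~\eqref{eq:id1}, $\|v\|_\Omega^2+\|u\|_I^2\le o(1)\|u\|_V^2+\Err$. The Poincar\'e and Young inequalities then give
\[
\int_V|g|\le C\|u\|_\Omega\|v\|_\Omega+\Err\le\tfrac12\|u\|_V^2+\Err,
\]
which implies the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:log}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{Proof of (1).} We use only that $\sigma(b)$ has a finite limit $\sigma_\infty$. Then $\lambda_1(b)=\lambda(b,\sigma_\infty)+o(1)$. Lemma~\ref{lem:contrast} with $X=V$, together with~\eqref{eq:ims} and~\eqref{eq:upper}, gives $\lambda(b,\sigma_\infty)=E(\sigma_\infty,\Phi)+o(1)$; this was also shown in~\cite{GKS}. The main term is periodic in $b$, and it is not constant by Lemma~\ref{lem:positive}.

\step{Proof of (2).} Fill in the jumps of the graph of $\sigma$ by vertical segments, and parametrize the resulting curve by $b+\sigma$. It is Lipschitz, with $\dot b,\dot\sigma\ge0$. At almost every point, either $\dot b=0$ or $\dot\sigma=\sigma'(b)\dot b$. In the first case $\dot\lambda\ge0$, by~\eqref{eq:der} and Proposition~\ref{prop:gradient}. Suppose that $\dot b>0$.

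If $\sigma>a_0b$, then $E-\lambda\ge1$. By~\eqref{eq:out1} and~\eqref{eq:id1}, $m_1\to0$ and $\|u\|_V\to1$, so $\dot\lambda>0$.

If $\sigma\le a_0b$, note that $|\Err|\le w(\sigma)\|u\|_W^2$ by Theorem~\ref{thm:amplitude}. With~\eqref{eq:out1} and~\eqref{eq:Lambda}, this gives
\[
\dot\lambda\ge\dot b\Bigl(\tfrac12\|u\|_V^2+\bigl(c\sigma'-C'w(\sigma)\bigr)\|u\|_W^2\Bigr),
\]
which is positive if $C>C'/c$.

\step{Proof of (3).} Let $b$ be a large term of the sequence, and $\sigma_*=\sigma(b)$. For $b'\in[b,b+2T]$, condition~\eqref{eq:outerregime} holds at $(b',\sigma_*)$. Also $|\partial_\sigma\lambda|\le C'$, by~\eqref{eq:out2}. Therefore
\[
\Bigl|\lambda_1(b')-E\Bigl(\sigma_*,\frac{b'}T+\frac{\sigma_*|W|}{2\pi}\Bigr)\Bigr|\le\Bigl(\frac{C'}C+o(1)\Bigr)w(\sigma_*)\le\frac{w(\sigma_*)}3
\]
if $C\ge4C'$. Over two periods, $E(\sigma_*,\cdot)$ both rises and falls by $w(\sigma_*)$. So $\lambda_1$ is not monotone on $[b,b+2T]$.
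\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $S_c=\liminf_{\sigma\to\infty}\sigma^{-1/4}\log(1/w(\sigma))$. It lies in $[S_*,S]$, and it depends only on $U$ because $w\sim\varpi$. For $\sigma=a(\log b)^\alpha$, both $\sigma'(b)$ and $\sigma(b+2T)-\sigma(b)$ equal $b^{-1+o(1)}$. In case (1), there is $\varepsilon>0$ with $w(\sigma(b))\le b^{-1-\varepsilon}$ for all large $b$. In case (2), $w(\sigma(b))\ge b^{-1+\varepsilon}$ along a sequence. Theorem~\ref{thm:general} applies in both cases.

For the last two claims we may assume that $\sigma$ is unbounded. Let $b\to\infty$ along a sequence realizing the lower limit. By the pigeonhole principle, $[b/2,b]$ contains an interval $[b',b'+2T]$ on which $\sigma$ increases by $O(\sigma(b)/b)$. By Theorem~\ref{thm:amplitude}, this is $o(w(\sigma(b')))$ under either hypothesis.
\end{proof}

\section{Power laws}\label{sec:power}

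\subsection{Introduction}

We first locate the ground state. Let $\beta_a$ be the step constant of Appendix~\ref{app:step}. For fixed $a<0$,
\begin{equation}\label{eq:step}
\lambda^D(b,ab)=\beta_ab+o(b),\qquad\lambda(b,ab)=\min\{\beta_a,|a|\Theta_0\}\,b+o(b);
\end{equation}
compare \cite[Proposition~6.1]{GKS}. Indeed, in the coordinates~\eqref{eq:coords} around $\partial V$, the form is $1+O(|y|)$ times that of a straight step on a cylinder. The latter is $b$ times a direct sum of step operators, with $\xi$ in a lattice of mesh $O(b^{-1/2})$. Away from $\partial V$, \eqref{eq:pauli} gives the lower bound $\min\{1,|a|\}b\ge\beta_ab$. Localization at distance $b^{-1/4}$ proves the first formula. A fixed partition of unity gives $\lambda=\min\{\lambda^D,E\}+O(1)$, and hence the second.

\begin{lemma}\label{lem:where}
Let $\sigma=ab^\varrho$, $a\ne0$. Condition~\eqref{eq:outerregime} holds for large $b$ if $0<\varrho<1$, or if $\varrho=1$ and $-1\le a\le\Theta_0^{-1}$.
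\end{lemma}

\begin{proof}
The case $a>0$ was noted after Proposition~\ref{prop:outer}. If $a<0$ and $\varrho<1$, Lemma~\ref{lem:contrast} and~\eqref{eq:pauli} give $\lambda^D\ge(1-o(1))|\sigma|$. If $\varrho=1$ and $-1<a<0$, use~\eqref{eq:step} and $\beta_a>|a|\Theta_0$.

For $a=-1$ we use \cite[Theorem~1.5]{FHKR}. It implies that the ground state energy in $\R^2$, for the field $b$ in $V$ and $-b$ outside, is $\Theta_0b+O(1)$. This bounds $\lambda^D$ from below, whereas $E\le\Theta_0b-c\sqrt b$ by~\eqref{eq:Easym}.
\end{proof}

\subsection{The critical regime for the unit disk}

\begin{proposition}\label{prop:borderline}
Let $U$ be the unit disk, $\sigma=ab$ with $0<|a|<1$, and $\theta=\Phi/\sigma$. If $|\theta|\ge\xi_0/N$, then $\lambda_1$ is strongly non-diamagnetic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:where}, $\lambda_1=\widetilde E(|\sigma|,\theta|\sigma|)+O(b^{-\infty})$. We use $|\sigma|$ as the parameter and write it as $\sigma$. By~\eqref{eq:disk}, $\lambda_1$ is, up to $O(h^3)$, the minimum of the branches $f_n(\sigma)=E_0(\sigma)+F(h,x_n)$. Here $\dd x_n/\dd\sigma=\theta-\xi_0h/2+O(h^2)$.

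Let $\varsigma=\sgn\theta$. There are arbitrarily large $\sigma_*$ at which the two lowest branches cross, so that $F(h,x_n)=F(h,x_n+\varsigma)$ for some $n$. By~\eqref{eq:diskcoef}, at such a point
\[
x_n=-\frac\varsigma2-\frac{c_3h}{8c_2}+O(h^2),\qquad\partial_xF(h,x_n)=-\varsigma(c_2+c_2'h)+\frac{c_3h}2+O(h^2).
\]
Consequently
\[
f_n'(\sigma_*)=\Theta_0-c_2|\theta|+Kh+O(h^2),\qquad K=-\frac N6-|\theta|c_2'+\frac\varsigma2\bigl(|\theta|c_3+\xi_0c_2\bigr).
\]
If $|\theta|>\xi_0/N=\Theta_0/c_2$, the leading term is negative. If $|\theta|=\xi_0/N$, it vanishes. In that case~\eqref{eq:coefficients} gives $|\theta|c_3+\xi_0c_2=\xi_0/3$ and $|\theta|c_2'\ge\frac43\xi_0^3-\frac N6$, so
\[
K\le\frac{\xi_0}6(1-8\Theta_0)<0 .
\]
In both cases $f_n'(\sigma_*)\le-ch$. Since $f_n''$ is bounded, for small fixed $\varepsilon>0$ we get
\[
\lambda_1\big|_{\sigma_*+\varepsilon h}\le f_n(\sigma_*+\varepsilon h)+O(h^3)\le\lambda_1\big|_{\sigma_*}-\tfrac12c\varepsilon h^2+O(h^3).
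\]
So $\lambda_1$ is not eventually increasing. It is not eventually decreasing either, since it tends to infinity.
\end{proof}

\subsection{The critical regime with \texorpdfstring{$a<-1$}{a<-1}}

The following version of Bloch's argument holds for every shape of $V$, the disk included. Let $m_0$ be the value of $m$ at a fixed point of $V$.

\begin{lemma}\label{lem:bloch}
Let $b\to\infty$ with $\sigma\le-b$ and $\lambda\le E-1$. Suppose that $|u|+|Du|=O(b^{-\infty})$ on compact subsets of $V$. Then $m=m_0+o(1)$ on such sets, and $|m_0||V|\le\frac12+o(1)$.
\end{lemma}

\begin{proof}
The first claim follows from $|\nabla m|=2|j|$. By~\eqref{eq:out1} and Lemma~\ref{lem:decay}, the measure $|u|^2\dd x$ concentrates on $\partial V$. Fix a closed disk $K\subset V$. Let $\chi$ be a smooth cutoff that vanishes near $K$ and equals $1$ outside a compact subset of $V$. Let $\psi\colon\overline U\setminus K\to\R/2\pi\Z$ be smooth and equal to $2\pi s/|\partial V|$ near $\partial V$, with $s$ the arc length coordinate of $\partial V$.

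The function $\curl(\chi^2\nabla\psi)$ has compact support in $V$ and integral $2\pi$. Apply~\eqref{eq:ims} to $\chi\ee^{\pm\ii\psi}$. The minimality of $\lambda$ and~\eqref{eq:m} give
\[
0\le(2\pi/|\partial V|)^2\mp2\pi m_0+o(1).
\]
Now use $4\pi|V|\le|\partial V|^2$.
\end{proof}

\begin{proposition}\label{prop:negcrit}
If $\sigma=ab$ with $a<-1$, then $\lambda_1'(b)\ge\beta_a-\frac12-o(1)$ almost everywhere. In particular, $\lambda_1$ is strongly diamagnetic.
\end{proposition}

\begin{proof}
By~\eqref{eq:step} and~\eqref{eq:beta}, $\lambda_1=\beta_ab+o(b)$, with $\frac12<\beta_a<\min\{1,|a|\Theta_0\}$. So Lemma~\ref{lem:decay} applies in $V$ and $W$, and Lemma~\ref{lem:bloch} applies too. Take $K$ and $\chi$ as in its proof.

Choose a Lipschitz field $\Rb$ on $\overline U\setminus K$ that vanishes on $\partial V$ and has curl $\mathbf 1_V+a\mathbf 1_W$. Then $\|\Rb\chi u\|^2\le C/b$. If $\beta\in T\Z$, then $\Ab+\beta\Rb$ is gauge equivalent on $U\setminus K$ to the potential with parameter $b+\beta$. The trial state $\chi u$ gives
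\[
\lambda_1(b+\beta)\le\lambda_1(b)+\frac{\beta}{\|\chi u\|^{2}}\int_Um\curl(\chi^2\Rb)+\frac{C\beta^2}b+o(1).
\]
Take $\beta\sim\eta b$, let $b\to\infty$, and then let $\eta\to0$. This shows that the integral is at least $\beta_a-o(1)$. Since $\int_V\curl(\chi^2\Rb)=0$, the integral also equals
\[
\int_V(m-m_0)+a\int_Wm+o(1)=\lambda_1'(b)-m_0|V|+o(1).
\]
Lemma~\ref{lem:bloch} completes the proof.
\end{proof}

\subsection{The supercritical regime with a negative outer field}

\begin{proposition}\label{prop:negsuper}
Suppose that $\sigma$ is locally Lipschitz, $\sigma(b)/b\to-\infty$ and $\sigma'(b)=O(|\sigma(b)|/b)$. Then $\lambda_1$ is strongly diamagnetic.
\end{proposition}

\begin{proof}
We treat $b$ and $\sigma$ as independent, with $b\to\infty$ and $\sigma/b\to-\infty$. By~\eqref{eq:der}, it suffices to show that $\int_Wm=o(b/|\sigma|)$ and $\int_Vm\ge\frac14$.

\step{Step 1 (The outer region).}
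Take $\chi$ from Lemma~\ref{lem:contrast}, with $X=W$ and $A=2b$. By~\eqref{eq:pauli} for $\chi u$, we have $\|\chi Du\|^2=b+\|\chi v\|^2+o(b)$. Comparison with~\eqref{eq:upper} gives
\[
\int_U(1-\chi^2)|Du|^2+\|\chi v\|^2=o(b).
\]
Hence $\|v\|^2=o(b)$ and $\|Du\|_W^2=o(b)$. Now~\eqref{eq:neumann} and~\eqref{eq:out2} give $\int_Wm=o(b/|\sigma|)$.

\step{Step 2 (Below the Landau level).}
Suppose that $\lambda\le b-\delta$, for a fixed $\delta>0$. Lemma~\ref{lem:decay} applies to $v$ in $V$. It gives $\|tv\|_V^2\le\|v\|^2/(2b)=o(1)$, and exponential decay of $v$ on compact subsets. Since $u=(\lambda-b)^{-1}Z^*v$ in $V$, Lemma~\ref{lem:bloch} applies. By~\eqref{eq:poincare} and~\eqref{eq:m},
\[
\int_V\bigl|m-m_0-|u|^2\bigr|\le C\|tv\|_V+o(1)=o(1).
\]
Thus $\int_Vm\ge\frac12-o(1)$.

\step{Step 3 (The general case).}
Suppose that $\int_Vm<\frac14$ along a sequence. Fix $\beta=1/(24C_0)$. By~\eqref{eq:FH} and~\eqref{eq:upper},
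\[
\lambda(b+\beta,\sigma)\le b+\beta/3+o(1)\le(b+\beta)-\beta/2 .
\]
Add the two inequalities~\eqref{eq:FH} between $b$ and $b+\beta$. They show that every ground state at $(b+\beta,\sigma)$ has $\int_Vm\le\frac14+2C_0\beta=\frac13$. This contradicts Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

If $a=0$ or $\varrho\le0$, then $\sigma$ converges, and the proof of Theorem~\ref{thm:general}(1) applies.

Consider next the cases of Lemma~\ref{lem:where}. By~\eqref{eq:der} and Proposition~\ref{prop:outer}, almost everywhere,
\begin{equation}\label{eq:final}
\lambda_1'=2\pi\Phi'm_1+\sigma'\int_O(m-m_1)+O(b^{-\infty})\ge(\Theta_0-o(1))|\sigma'|-\Lambda|\Phi'| .
\end{equation}
If $U$ is not a disk, then $\Lambda=O(b^{-\infty})$, so $\lambda_1$ is strongly diamagnetic. If $U$ is a disk, we scale it to radius one.

For the disk with $\varrho<1$, the limit in~\eqref{eq:criterion} is infinite. On $[b,b+3T]$, both $E_0(|\sigma|)$ and $\xi(h)/h$ vary by $o(1)$, while $\Phi$ increases by $3+o(1)$. By~\eqref{eq:disk}, $\lambda_1$ is not monotone there.

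For the disk with $\varrho=1$, we have $\theta=\Phi/\sigma=\overline B/(2\sigma)$. If $|\theta|<\xi_0/N$, then~\eqref{eq:final} and~\eqref{eq:diskLambda} give strong diamagnetism. Otherwise $|\overline B/\sigma|\ge2\Theta_0/c_2>1$, because $c_2\le1$. This forces $|a|<1$, and Proposition~\ref{prop:borderline} applies.

In the remaining cases $\lim|\overline B/\sigma|\le1$, so~\eqref{eq:criterion} fails. Strong diamagnetism follows from Theorem~\ref{thm:general}(2) if $a>0$, and from Propositions~\ref{prop:negcrit} and~\ref{prop:negsuper} if $a<0$.\qed

\appendix

\section{Model operators}\label{app}

\subsection{The de Gennes model}\label{app:dG}

Let $\mathfrak l(\xi)=-\partial_\tau^2+(\tau-\xi)^2$ on $\R_+$, with the Neumann condition. Let $\mu(\xi)$ be its lowest eigenvalue, and $\varphi$ its positive normalized ground state. We use the following facts from \cite[Section~3.2]{FH-b}. The function $\mu$ tends to $+\infty$ at $-\infty$ and to $1$ at $+\infty$. It has a unique minimum $\Theta_0\in(\frac12,1)$, which is non-degenerate and attained at $\xi_0=\sqrt{\Theta_0}$. We write $\varphi_0$ for the ground state at $\xi_0$, and $N(\xi)=\varphi(0)^2$, so that $N=N(\xi_0)$.

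Let $\mu^R(\xi,g)$ be the lowest eigenvalue with the condition $f'(0)=gf(0)$. It is concave in $g$, and $\partial_g\mu^R(\xi,0)=N(\xi)$. The Feynman--Hellmann formula and an integration by parts give the well-known identity
\[
\partial_\xi\mu^R=(\xi^2-\mu^R-g^2)\,\partial_g\mu^R.
\]
Hence $\mu'=(\xi^2-\mu)N(\xi)$ and $N'(\xi)=-N(\xi)^2+(\xi^2-\mu)\partial_g^2\mu^R(\xi,0)$. At $\xi_0$ this yields
\begin{equation}\label{eq:dG}
\begin{gathered}
N'=-N^2,\qquad N''=2N^3+2\xi_0\partial_g^2\mu^R\le2N^3,\\
\mu''=2\xi_0N=2c_2,\qquad\mu'''=2N(1-3c_2).
\end{gathered}
\end{equation}
Since $\mu(\xi)-\xi^2$ is concave, $c_2\le1$.

Following~\cite{BSt}, we compute the moments $M_i=\int(\tau-\xi)^i\varphi^2$. With $Q=(\tau-\xi)^2-\mu$, we have $(\varphi^2)'''=4Q(\varphi^2)'+2Q'\varphi^2$. Integrating against $(\tau-\xi)^i$, $i=0,1,2$, gives
\[
M_1=-\frac{\mu'}2,\qquad M_2=\frac\mu2+\frac{\xi\mu'}4,\qquad M_3=\frac{N(\xi)-\xi^2\mu'-2\mu\mu'}6 .
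\]
Also $\int\tau\varphi'^2=N(\xi)/2-\int\tau Q\varphi^2$. Therefore
\begin{equation}\label{eq:mu1}
\mu_1(\xi):=2\int_0^\infty\tau\bigl((\tau-\xi)^2\varphi^2-\varphi'^2\bigr)\dd\tau=\frac{N(\xi)}3\bigl((\xi^2-\mu)^2-1\bigr).
\end{equation}
At $\xi_0$ we get $\mu_1=-N/3$, $\mu_1'=N^2/3$ and $\mu_1''=\frac83\xi_0^2N-\frac13N''$. So $\xi_1=-N/(6\xi_0)$. By~\eqref{eq:dG}, the coefficients in~\eqref{eq:diskcoef} satisfy
\begin{equation}\label{eq:coefficients}
c_3=\frac N3(1-3c_2),\qquad c_2'=\frac43\xi_0^2N-\frac{N^2}{6\xi_0}+\frac{3N^3-N''}6\ge\frac43\xi_0^2N-\frac{N^2}{6\xi_0}.
\end{equation}

\subsection{The magnetic step}\label{app:step}

For $a<0$, let $\beta_a$ be the infimum over $\xi\in\R$ of the lowest eigenvalue of
\[
-\partial_\tau^2+\bigl((\mathbf 1_{\tau>0}+a\mathbf 1_{\tau<0})\tau-\xi\bigr)^2\quad\text{in }L^2(\R).
\]
We have $\beta_{-1}=\Theta_0$, and $|a|\Theta_0<\beta_a<\min\{|a|,\Theta_0\}$ for $-1<a<0$ \cite[Theorem~1.1 and Section~3.1]{AK}. By scaling, $\beta_a=|a|\beta_{1/a}$. Hence
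\begin{equation}\label{eq:beta}
\Theta_0<\beta_a<\min\{1,|a|\Theta_0\}\qquad(a<-1).
\end{equation}

\end{document}
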